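\documentclass[reqno, 12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hcentering, width=456pt, lines=46]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\textup{(\arabic*)}}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\T}{\mathbb{T}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cI}{\mathcal{I}}
\newcommand*{\cJ}{\mathcal{J}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cNT}{\mathcal{N\mkern-2mu T}}
\newcommand*{\cNO}{\mathcal{N\mkern-2mu O}}
\newcommand*{\bk}{\mathbf{k}}
\newcommand*{\bl}{\mathbf{l}}
\newcommand*{\bm}{\mathbf{m}}
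\newcommand*{\bo}{\mathbf{0}}
\newcommand*{\bz}{\mathbf{z}}
\newcommand*{\one}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\supp}{supp}

\title[Ideals of Nica-Toeplitz algebras]{A short proof of the classification of gauge-invariant ideals in Nica-Toeplitz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bilich's theorem that, for a proper product system $(A,X)$ over $\N^n$, the gauge-invariant ideals of $\cNT(X)$ and $\cNO(X)$ correspond to T-families and O-families of ideals in $A$.
It uses only a direct sum decomposition of subalgebras of the core and one norm computation in Fock representations.
No gauge-invariant uniqueness theorem, co-universal property or auxiliary product system is needed.
\end{abstract}
\maketitle

\section{Introduction}

A product system $(A,X)$ over $\N^n$ describes $n$ commuting, possibly irreversible, dynamics on a $C^*$-algebra $A$ by means of correspondences.
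The associated $C^*$-algebras go back to Pimsner \cite{Pim97} for $n=1$ and to Fowler \cite{Fow02} in general, and they include the algebras of higher-rank graphs \cite{KP00,RS05}.
The Nica-Toeplitz algebra $\cNT(X)$ carries a gauge action of $\T^n$.
Other algebras of interest, notably the Cuntz-Nica-Pimsner algebra $\cNO(X)$, are its quotients by gauge-invariant ideals.

In rank one, Katsura \cite{Kat07} parametrized these ideals by pairs of ideals in $A$.
Simpler treatments of his uniqueness theorem and of his classification are due to Kakariadis \cite{Kak16} and Frei \cite{Fre23}.
In higher rank, $\cNO(X)$ was introduced by Sims and Yeend \cite{SY10}, and its co-universal property was studied in \cite{CLSV11}.
Dor-On and Kakariadis \cite{DK21} presented it by relations on $2^n$ explicit ideals of $A$.

Bilich \cite[Theorem 4.15]{Bil24} then classified the gauge-invariant ideals of $\cNT(X)$ and $\cNO(X)$ for proper $X$ by T-families and O-families (Definition \ref{d:families}).
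His proof characterizes invariant ideals of the base algebra and passes from T-families to a second kind of family.
From the latter it builds an extended product system, whose Cuntz-Nica-Pimsner algebra is identified with a quotient of $\cNT(X)$.
Independently, Dessi and Kakariadis \cite{DeK23} classified the ideals for all strongly compactly aligned systems, using quotient product systems and maximal families of relations.
Dessi \cite{Des26} recently showed that the two parametrizations agree for proper systems.
Both proofs depend on gauge-invariant uniqueness theorems.

We prove Bilich's theorem directly (Theorem \ref{t:main}).
As in \cite{Bil24}, the left actions may be degenerate and non-injective.
Properness is essential to our argument, so we do not recover the more general result of \cite{DeK23}.
To an ideal $J\subset\cNT(X)$ we attach the ideals
\[
  I_J^F=\{a\in A\colon \tau(a)Q^F\in J\},\qquad F\subset\{1,\dots,n\},
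\]
where $\tau$ is the canonical map from $A$ and $Q^F$ is the usual defect projection.
The proof has two steps.

First, the core of $\cNT(X)$ is the closure of an increasing union of finite direct sums, and a single ideal $I_J^F$ determines how $J$ meets each summand.
Hence $I_J$ determines a gauge-invariant $J$.
The rule by which a summand splits at the next level is exactly the T-family condition (Proposition \ref{p:determine}).

Secondly, from a T-family $I$ we define seminorms $\|\cdot\|_{\bm}$ on $\cNT(X)$, $\bm\in\N^n$, using the Fock representations induced from the quotients $A/I^F$.
The elements whose seminorms tend to zero form an ideal, and $\|\tau(a)Q^F\|_{\bm}=\|a+I^F\|$ for large $\bm$.
Hence every T-family occurs (Proposition \ref{p:realize}).

Both steps adapt known ideas.
The first follows Bratteli's description of ideals in AF-algebras \cite{Bra72}.
Filtering the core is standard \cite{CLSV11,DK21,Kak16}, as is orthogonalizing it by defect projections in the case of graphs \cite{RS05}.
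The families $I_J$ already appear in \cite{DeK23,Des26}.
The second step is modelled on Sehnem's definition of strong covariance by asymptotically vanishing seminorms \cite{Seh19}, which builds on \cite{SY10}.
Related norm formulas in rank one are in \cite{KL13}, and a limit condition on quotient norms occurs in \cite{DeK23}.
What we add is the choice of seminorms adapted to an arbitrary T-family, and the observation that these two steps suffice.

Section \ref{s:prelim} collects standard facts on representations.
Section \ref{s:ideals} proves the theorem and then deduces the co-universal property of $\cNO(X)$ from it.
Section \ref{s:graphs} illustrates the argument on higher-rank graphs.

\section{Preliminaries}\label{s:prelim}

Nothing in this section is new; compare \cite[Section 5]{Fow02} and \cite[Section 2]{Bil24}.
We include the short proofs to make clear that non-degeneracy is not needed.
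Our reference for Hilbert modules is \cite{Lan95}.

\subsection{Notation}
Put $[n]=\{1,\dots,n\}$.
We order $\N^n$ coordinatewise and write $\bk\vee\bm$ for the maximum.
Limits over $\N^n$ refer to this directed order.
The indicator vector of $F\subset[n]$ is $\one F$, and $\one i=\one{\{i\}}$.
We put $\supp\bm=\{i\colon\bm_i>0\}$ and write $\bk\perp\bm$ if the supports are disjoint.
Ideals are closed and two-sided unless stated otherwise.

\subsection{C*-correspondences}
Let $Y$ be a correspondence over $A$, that is, a right Hilbert $A$-module on which $A$ acts from the left by adjointable operators.
The algebra $\cK(Y)$ is the closed span of the operators $\theta_{x,y}=x\langle y,\cdot\,\rangle$.
For an ideal $L\subset A$, set
\[
  Y^{-1}(L)=\{a\in A\colon \langle x,ay\rangle\in L\text{ for all }x,y\in Y\}.
\]
The map $Y^{-1}$ preserves intersections, and it is the identity for $Y=A$.
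Suppose that $\pi\colon A\to\cB(H)$ has kernel $L$.
Since $\langle x\otimes\xi,ay\otimes\eta\rangle=\langle\xi,\pi(\langle x,ay\rangle)\eta\rangle$, we have
\begin{equation}\label{e:kernel}
  Y^{-1}(L)=\ker\bigl(A\to\cB(Y\otimes_\pi H)\bigr).
\end{equation}
So $Y^{-1}(L)$ is an ideal, and $(Y\otimes_AZ)^{-1}(L)=Y^{-1}(Z^{-1}(L))$ by associativity of tensor products.

\subsection{Product systems}
A \emph{product system} $(A,X)$ consists of correspondences $X^{\bm}$ over $A$, $\bm\in\N^n$, with $X^{\bo}=A$, and an associative multiplication $X^{\bk}\times X^{\bm}\to X^{\bk+\bm}$.
The multiplication is given by the module actions if one degree is $\bo$, and it induces isomorphisms $X^{\bk}\otimes_AX^{\bm}\cong X^{\bk+\bm}$ for $\bk\ne\bo$.
In particular, $(X^{\bk+\bm})^{-1}=(X^{\bk})^{-1}\circ(X^{\bm})^{-1}$ for all $\bk,\bm$.

Throughout, $X$ is \emph{proper}: the left actions $\varphi^{\bm}$ take values in $\cK(X^{\bm})$.
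Tensoring with the identity of a proper correspondence preserves compactness \cite[Proposition 4.7]{Lan95}.
So for $\bk\le\bm$ there is a $*$-homomorphism $\iota_{\bk}^{\bm}\colon\cK(X^{\bk})\to\cK(X^{\bm})$ with $\iota_{\bk}^{\bm}(T)(xy)=(Tx)y$.
Here $\cK(X^{\bo})=A$ and $\iota_{\bo}^{\bm}=\varphi^{\bm}$.

A \emph{representation} $(\sigma,s)$ on a Hilbert space $H$ consists of linear maps $s\colon X^{\bm}\to\cB(H)$ whose degree zero part is a $*$-homomorphism $\sigma$.
We require $s(x)s(y)=s(xy)$ for all $x,y$, and $s(x)^*s(y)=\sigma(\langle x,y\rangle)$ for $x,y$ of equal degree.
There are $*$-homomorphisms $\psi_s^{\bm}\colon\cK(X^{\bm})\to\cB(H)$ with $\psi_s^{\bm}(\theta_{x,y})=s(x)s(y)^*$ \cite[Lemma 2.2]{KPW98}.
They satisfy $\psi_s^{\bo}=\sigma$ and $\psi_s^{\bm}(T)s(x)=s(Tx)$ for $x\in X^{\bm}$.

For $\bm\neq\bo$, let $p_s^{\bm}$ be the projection onto the closed span of $s(X^{\bm})H$.
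It is the strong limit of the image under $\psi_s^{\bm}$ of an approximate unit.
Put $p_s^{\bo}=1$, and note that $p_s^{\bm}\le p_s^{\bk}$ for $\bk\le\bm$.
The representation is \emph{Nica-covariant} if $p_s^{\bk}p_s^{\bm}=p_s^{\bk\vee\bm}$ for all $\bk,\bm$.

\begin{lemma}\label{l:projections}
Let $(\sigma,s)$ be a representation.
\begin{enumerate}
\item\label{i:shift} $s(x)p_s^{\bm}=p_s^{\bk+\bm}s(x)$ for $x\in X^{\bk}$.
\item\label{i:cut} $\psi_s^{\bk}(T)p_s^{\bm}=\psi_s^{\bm}(\iota_{\bk}^{\bm}(T))$ for $\bk\le\bm$.
\item\label{i:nica} It is Nica-covariant if and only if $\psi_s^{\bk}(S)\psi_s^{\bm}(T)=\psi_s^{\bl}(\iota_{\bk}^{\bl}(S)\iota_{\bm}^{\bl}(T))$ for all $\bk,\bm,S,T$, where $\bl=\bk\vee\bm$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two claims are clear for $\bm=\bo$, so let $\bm\ne\bo$.
The operator $s(x)$ maps $p_s^{\bm}H$ into $p_s^{\bk+\bm}H$, and $s(x)^*$ maps $p_s^{\bk+\bm}H$ into $p_s^{\bm}H$.
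Hence both sides of \ref{i:shift} equal $p_s^{\bk+\bm}s(x)p_s^{\bm}$.
The two sides of \ref{i:cut} agree on $s(X^{\bm})H$ and vanish on its orthogonal complement.

Under Nica covariance, $\psi_s^{\bk}(S)\psi_s^{\bm}(T)=\psi_s^{\bk}(S)p_s^{\bl}\cdot p_s^{\bl}\psi_s^{\bm}(T)$, so the identity in \ref{i:nica} follows from \ref{i:cut} and its adjoint.
Conversely, for nonzero $\bk,\bm$, that identity applied to approximate units gives $p_s^{\bk}p_s^{\bm}=p_s^{\bl}p_s^{\bk}p_s^{\bm}=p_s^{\bl}$.
\end{proof}

By \ref{i:nica}, Nica covariance is a relation in the $C^*$-algebra generated by the representation and does not depend on $H$.
The \emph{Nica-Toeplitz algebra} $\cNT(X)$ is generated by a universal Nica-covariant representation $(\tau,t)$.
We represent it faithfully on a Hilbert space and drop the subscript $t$.
The \emph{gauge action} is given by $\gamma_{\bz}(t(x))=\bz^{\bm}t(x)$ for $\bz\in\T^n$ and $x\in X^{\bm}$.
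Its fixed-point algebra is the \emph{core}, and $E(b)=\int_{\T^n}\gamma_{\bz}(b)\,d\bz$ is a conditional expectation onto it.

Let $x\in X^{\bk}$, $y\in X^{\bm}$ and $\bl=\bk\vee\bm$.
Approximate units of $\cK(X^{\bk})$ and $\cK(X^{\bm})$, together with \ref{i:nica}, show that $t(x)^*t(y)$ lies in the closure of $t(x)^*\psi^{\bl}(\cK(X^{\bl}))t(y)$.
It therefore lies in the closed span of $t(X^{\bl-\bk})t(X^{\bl-\bm})^*$.
It follows that the elements $t(u)t(v)^*$ span a dense subspace of $\cNT(X)$.
Applying $E$, we see that \emph{the core is the closed span of the algebras $\psi^{\bm}(\cK(X^{\bm}))$}.

For a Nica-covariant representation and $F\subset[n]$, put $Q_s^F=\prod_{i\in F}(1-p_s^{\one i})$.
By \ref{i:cut},
\[
  \sigma(a)Q_s^F=\sum_{G\subset F}(-1)^{|G|}\psi_s^{\one G}(\varphi^{\one G}(a)).
\]
Thus $\tau(a)Q^F$ belongs to the core, and the representation of $\cNT(X)$ induced by $(\sigma,s)$ sends it to $\sigma(a)Q_s^F$.

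Finally, every $\pi\colon A\to\cB(H)$ induces a \emph{Fock representation} on $\bigoplus_{\bk\in\N^n}X^{\bk}\otimes_\pi H$, given by $s(x)(y\otimes\xi)=xy\otimes\xi$.
Here $p_s^{\bm}$ is the projection onto the summands with $\bk\ge\bm$.
So this representation is Nica-covariant, and $Q_s^F$ is the projection onto the summands with $\bk\perp\one F$.

\section{Gauge-invariant ideals}\label{s:ideals}

\subsection{T-families and O-families of ideals}
By a \emph{family} we mean a collection $I=\{I^F\}_{F\subset[n]}$ of ideals in $A$.
Families are ordered by componentwise inclusion, written $\preceq$.
Let $\cC_I\subset\cNT(X)$ be the ideal generated by all $\tau(a)Q^F$ with $F\subset[n]$ and $a\in I^F$.
It is gauge-invariant, because its generators lie in the core.
In the other direction, an ideal $J\subset\cNT(X)$ gives the family
\[
  I_J^F=\{a\in A\colon\tau(a)Q^F\in J\}.
\]
These sets are ideals, since $Q^F$ commutes with $\tau(A)$ by Lemma \ref{l:projections}\ref{i:shift}.
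Both constructions preserve the order, and by definition
\begin{equation}\label{e:galois}
  \cC_I\subset J\iff I\preceq I_J.
\end{equation}
As in \cite{DK21,Bil24}, the \emph{Cuntz-Nica-Pimsner algebra} is $\cNO(X)=\cNT(X)/\cC_{\cI}$, where
\[
  \cJ^F=\Bigl(\bigcap_{i\in F}\ker\varphi^{\one i}\Bigr)^{\perp},\qquad
  \cI^F=\bigcap_{\bm\perp\one F}(X^{\bm})^{-1}(\cJ^F).
\]
Here $L^\perp$ is the annihilator of $L$ in $A$, and $\cJ^\emptyset=0$.

\begin{definition}[{\cite[Definition 4.2]{Bil24}}]\label{d:families}
A family $I$ is a \emph{T-family} if
\[
  I^F=I^{F\cup\{i\}}\cap(X^{\one i})^{-1}(I^F)\qquad\text{whenever }i\notin F.
\]
An \emph{O-family} is a T-family $I$ with $\cI\preceq I$.
\end{definition}

We will use this condition in iterated form.

\begin{lemma}\label{l:iterate}
If $I$ is a T-family, $G\subset[n]$ and $\bm\ge\one G$, then
\[
  I^G=\bigcap_{\bk\le\bm,\ \bk\perp\one G}(X^{\bk})^{-1}\bigl(I^{\supp(\bm-\bk)}\bigr).
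\]
\end{lemma}
\begin{proof}
For $\bm=\one G$, the only term is $I^G$.
Now replace $\bm$ by $\bm+\one i$.
If $i\in G$, nothing changes.
If $i\notin G$, the terms with $\bk_i<\bm_i$ do not change.
A term with $\bk_i=\bm_i$ is $(X^{\bk})^{-1}(I^F)$, where $F=\supp(\bm-\bk)$ does not contain $i$.
It is replaced by the two terms indexed by $\bk$ and $\bk+\one i$, whose intersection is
\[
  (X^{\bk})^{-1}\bigl(I^{F\cup\{i\}}\cap(X^{\one i})^{-1}(I^F)\bigr)=(X^{\bk})^{-1}(I^F).\qedhere
\]
\end{proof}

\subsection{Decomposition of the core}
For $\bk\in\N^n$, $F\subset[n]$ and $T\in\cK(X^{\bk})$, put
\[
  Q_{\bk}^F=\prod_{i\in F}(1-p^{\bk+\one i}),\qquad \psi^{\bk,F}(T)=\psi^{\bk}(T)Q_{\bk}^F.
\]
Lemma \ref{l:projections}\ref{i:shift} gives $Q_{\bk}^Ft(x)=t(x)Q^F$ for $x\in X^{\bk}$.
Hence $Q_{\bk}^F$ commutes with the range of $\psi^{\bk}$, and $\psi^{\bk,F}$ is a $*$-homomorphism.
Note that $\psi^{\bo,F}(a)=\tau(a)Q^F$.

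\begin{lemma}\label{l:blocks}
The maps $\psi^{\bk,F}$ take values in the core and have the following properties.
\begin{enumerate}
\item\label{i:split} If $i\notin F$, then $\psi^{\bk,F}(T)=\psi^{\bk,F\cup\{i\}}(T)+\psi^{\bk+\one i,F}(\iota_{\bk}^{\bk+\one i}(T))$.
\item\label{i:orth} For fixed $\bm$, the ranges of the maps $\psi^{\bk,\supp(\bm-\bk)}$, $\bk\le\bm$, are mutually orthogonal.
\item\label{i:test} For an ideal $J\subset\cNT(X)$, we have $\psi^{\bk,F}(T)\in J$ if and only if $\langle x,Ty\rangle\in I_J^F$ for all $x,y\in X^{\bk}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Nica covariance, $Q_{\bk}^F-Q_{\bk}^{F\cup\{i\}}=p^{\bk+\one i}Q_{\bk}^F=p^{\bk+\one i}Q_{\bk+\one i}^F$.
Multiplying by $\psi^{\bk}(T)$ and using Lemma \ref{l:projections}\ref{i:cut} gives \ref{i:split}.
Induction on $|F|$ then shows that $\psi^{\bk,F}$ takes values in the core.

Let $\bk,\bl\le\bm$ be distinct, say $\bk_i<\bl_i$.
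Then $i\in\supp(\bm-\bk)$, so the two ranges are supported under $p^{\bk}-p^{\bk+\one i}$ and $p^{\bl}$, respectively.
The product of these projections is $p^{\bk\vee\bl}-p^{(\bk+\one i)\vee\bl}=0$.
This proves \ref{i:orth}.

For \ref{i:test}, we have
\[
  t(x)^*\psi^{\bk,F}(T)t(y)=\tau(\langle x,Ty\rangle)Q^F,
\]
which gives one implication.
Conversely, suppose that all these elements lie in $J$.
Multiplying by $t(u)$ on the left and $t(v)^*$ on the right, for $u,v\in X^{\bk}$, gives $\psi^{\bk,F}(\theta_{u,x}T\theta_{y,v})\in J$.
The closed span of the operators $\theta_{u,x}T\theta_{y,v}$ contains $T$.
\end{proof}

By \ref{i:orth}, we obtain $C^*$-subalgebras
\[
  B_{\bm}=\bigoplus_{\bk\le\bm}\psi^{\bk,\supp(\bm-\bk)}(\cK(X^{\bk}))
\]
of the core.
A summand with $\bk_i<\bm_i$ is also a summand of $B_{\bm+\one i}$.
A summand with $\bk_i=\bm_i$ lies in the sum of two summands of $B_{\bm+\one i}$ by \ref{i:split}.
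Thus $B_{\bm}\subset B_{\bm+\one i}$.
The summand with $\bk=\bm$ is $\psi^{\bm}(\cK(X^{\bm}))$, so $\bigcup_{\bm}B_{\bm}$ is dense in the core.
As in any direct sum of $C^*$-algebras, an element of $B_{\bm}$ lies in an ideal $J$ if and only if all its components do.
By \ref{i:test}, \emph{the intersection $J\cap B_{\bm}$ depends only on $I_J$}.

\begin{proposition}\label{p:determine}
If $J\subset\cNT(X)$ is a gauge-invariant ideal, then $I_J$ is a T-family and $J=\cC_{I_J}$.
\end{proposition}
\begin{proof}
Let $i\notin F$.
By Lemma \ref{l:blocks}\ref{i:split},
\[
  \tau(a)Q^F=\tau(a)Q^{F\cup\{i\}}+\psi^{\one i,F}(\varphi^{\one i}(a)).
\]
The two terms lie in different summands of $B_{\one F+\one i}$.
So $a\in I_J^F$ if and only if both lie in $J$.
By Lemma \ref{l:blocks}\ref{i:test}, this means that $a\in I_J^{F\cup\{i\}}\cap(X^{\one i})^{-1}(I_J^F)$.
Hence $I_J$ is a T-family.

Put $C=\cC_{I_J}$.
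By \eqref{e:galois}, we have $C\subset J$ and $I_J\preceq I_C$, so $I_C=I_J$.
Therefore $C\cap B_{\bm}=J\cap B_{\bm}$ for every $\bm$.
Injective $*$-homomorphisms are isometric, so $\|b+C\|=\|b+J\|$ for $b\in B_{\bm}$, and by continuity for all $b$ in the core.
Now let $b\in J$.
Then $E(b^*b)\in J$ by gauge invariance, and hence $E(b^*b)\in C$.
The continuous positive function $\bz\mapsto\gamma_{\bz}(b^*b)+C$ thus has integral zero, so it vanishes.
This gives $b\in C$.
\end{proof}

\subsection{The ideal of a T-family}
It remains to show that the relations imposed by a T-family force no further relations of the same form.

\begin{proposition}\label{p:realize}
If $I$ is a T-family, then $I_{\cC_I}=I$.
\end{proposition}
\begin{proof}
For each $F\subset[n]$, choose a representation $\pi_F\colon A\to\cB(H_F)$ with kernel $I^F$.
Let $\lambda_F$ be the induced Fock representation of $\cNT(X)$ on $\bigoplus_{\bk}H_F^{\bk}$, where $H_F^{\bk}=X^{\bk}\otimes_{\pi_F}H_F$.
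Define
\[
  \|b\|_{\bm}=\max_{\bk\le\bm}\Bigl\|\lambda_{\supp(\bm-\bk)}(b)\big|_{H^{\bk}_{\supp(\bm-\bk)}}\Bigr\|,
  \qquad
  J=\bigl\{b\in\cNT(X)\colon\lim_{\bm}\|b\|_{\bm}=0\bigr\}.
\]
These seminorms satisfy $\|b\|_{\bm}\le\|b\|$ and $\|cb\|_{\bm}\le\|c\|\,\|b\|_{\bm}$, so $J$ is a closed left ideal.

Let $x\in X^{\bl}$.
The operator $\lambda_F(t(x))$ maps $H_F^{\bk}$ into $H_F^{\bk+\bl}$.
Its adjoint maps $H_F^{\bk+\bl}$ into $H_F^{\bk}$ and annihilates the summands whose degree is not $\ge\bl$.
Adding $\bl$ to both $\bk$ and $\bm$ does not change $\supp(\bm-\bk)$.
Therefore
\[
  \|b\,t(x)\|_{\bm}\le\|x\|\,\|b\|_{\bm+\bl},\qquad
  \|b\,t(x)^*\|_{\bm+\bl}\le\|x\|\,\|b\|_{\bm}.
\]
So $J$ is stable under right multiplication by the generators and their adjoints, and is a two-sided ideal.

Fix $G\subset[n]$ and $\bm\ge\one G$.
On $H_F^{\bk}$, the operator $\lambda_F(\tau(a)Q^G)$ is the left action of $a$ if $\bk\perp\one G$, and is zero otherwise.
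Hence $\|\tau(a)Q^G\|_{\bm}$ is the norm of $a$ in the representation of $A$ on
\[
  \bigoplus_{\bk\le\bm,\ \bk\perp\one G}H^{\bk}_{\supp(\bm-\bk)}.
\]
By \eqref{e:kernel} and Lemma \ref{l:iterate}, this representation has kernel $I^G$.
Thus
\[
  \|\tau(a)Q^G\|_{\bm}=\|a+I^G\|\qquad\text{for all }\bm\ge\one G,
\]
and so $I_J=I$.
By \eqref{e:galois}, we get $\cC_I\subset J$ and $I\preceq I_{\cC_I}\preceq I_J=I$.
\end{proof}

\subsection{Classification}
The two propositions together give the main result.

\begin{theorem}[{\cite[Theorem 4.15]{Bil24}}]\label{t:main}
For every proper product system $(A,X)$ over $\N^n$, the following hold.
\begin{enumerate}
\item The map $I\mapsto\cC_I$ is a lattice isomorphism from the T-families onto the gauge-invariant ideals of $\cNT(X)$. Its inverse is $J\mapsto I_J$.
\item The map $I\mapsto\cC_I/\cC_{\cI}$ is a lattice isomorphism from the O-families onto the gauge-invariant ideals of $\cNO(X)$.
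\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions \ref{p:determine} and \ref{p:realize}, the maps in (1) are mutually inverse, and both preserve the order.
The gauge-invariant ideals form a lattice, and an order isomorphism preserves meets and joins.
This proves (1).

The gauge-invariant ideals of $\cNO(X)$ correspond to the gauge-invariant ideals $J\supset\cC_{\cI}$ of $\cNT(X)$.
By \eqref{e:galois}, this inclusion says that $\cI\preceq I_J$, that is, that $I_J$ is an O-family.
So (2) follows from (1).
\end{proof}

The proof is now complete.
We close the section by noting that results used in the earlier proofs follow from it.
If a Nica-covariant representation $(\sigma,s)$ admits a gauge action, then its kernel in $\cNT(X)$ is gauge-invariant.
It therefore equals $\cC_I$ for $I^F=\{a\colon\sigma(a)Q_s^F=0\}$.
This is the relative gauge-invariant uniqueness theorem \cite[Corollary 4.14]{Bil24}.
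The co-universal property of \cite{DK21} takes the following form for proper systems.

\begin{corollary}
The ideal $\cC_{\cI}$ is the largest gauge-invariant ideal $J\subset\cNT(X)$ with $\tau^{-1}(J)=0$.
\end{corollary}
\begin{proof}
Since $\tau^{-1}(J)=I_J^\emptyset$, we must show that $\cI$ is the largest among the T-families $I$ with $I^\emptyset=0$.
Put $N^F=\bigcap_{i\in F}\ker\varphi^{\one i}$, so that $\cJ^F=(N^F)^\perp$.

Let $I$ be such a family.
For $i\in F$, the T-family condition gives $I^F\cap\ker\varphi^{\one i}\subset I^{F\setminus\{i\}}$.
By iteration, $I^F\cap N^F=0$, that is, $I^F\subset\cJ^F$.
The same condition gives $I^F\subset(X^{\bm})^{-1}(I^F)$ for $\bm\perp\one F$.
Hence $I\preceq\cI$.

Clearly $\cI^\emptyset=0$ and $\cI^F\subset\cI^{F\cup\{i\}}\cap(X^{\one i})^{-1}(\cI^F)$ for $i\notin F$.
For the reverse inclusion, put $L=\cJ^{F\cup\{i\}}\cap(X^{\one i})^{-1}(\cJ^F)$.
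The maps $(X^{\one j})^{-1}$ commute, so $N^F\subset(X^{\one i})^{-1}(N^F)$.
Thus
\[
  L\cap N^F\subset(X^{\one i})^{-1}(\cJ^F\cap N^F)=\ker\varphi^{\one i}.
\]
Consequently $L\cap N^F\subset\cJ^{F\cup\{i\}}\cap N^{F\cup\{i\}}=0$, and so $L\subset\cJ^F$.
Now let $a\in\cI^{F\cup\{i\}}\cap(X^{\one i})^{-1}(\cI^F)$ and $\bm\perp\one F$.
If $\bm_i>0$, then $a\in(X^{\bm})^{-1}(\cJ^F)$ because $a\in(X^{\one i})^{-1}(\cI^F)$.
If $\bm_i=0$, then $a\in(X^{\bm})^{-1}(L)\subset(X^{\bm})^{-1}(\cJ^F)$.
Hence $a\in\cI^F$.
\end{proof}

\section{Higher-rank graphs}\label{s:graphs}

Let $\Gamma$ be a row-finite graph of rank $n$ with source map $s$, and let $v\Gamma^{\bm}$ be the set of paths of degree $\bm$ with range $v$.
The product system $X(\Gamma)$ over $c_0(\Gamma^0)$ is proper, and its fibres are spanned by the point masses $\delta_\alpha$ of paths; see \cite{RS05} and \cite[Section 5]{Bil24}.
Put $q_v^F=\tau(\delta_v)Q^F$.
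For $i\notin F$, Lemma \ref{l:blocks}\ref{i:split} becomes
\[
  q_v^F=q_v^{F\cup\{i\}}+\sum_{e\in v\Gamma^{\one i}}t(\delta_e)\,q_{s(e)}^F\,t(\delta_e)^*.
\]
This is a Cuntz-Krieger relation at the pair $(v,F)$, and it describes the Bratteli diagram of the inclusions $B_{\bm}\subset B_{\bm+\one i}$.
A family of ideals $I^F=c_0(V^F)$ is a T-family exactly when
\begin{equation}\label{e:graph}
  v\in V^F\iff v\in V^{F\cup\{i\}}\text{ and }s(v\Gamma^{\one i})\subset V^F\qquad(i\notin F).
\end{equation}
The two implications are the hereditary and saturation conditions for this relation.
Theorem \ref{t:main} thus identifies the gauge-invariant ideals of $\cNT(X(\Gamma))$ with the collections of vertex sets satisfying \eqref{e:graph}, as in \cite[Theorem 5.5]{Bil24}.
The ideal corresponding to $\{V^F\}$ is generated by the projections $q_v^F$ with $v\in V^F$.

\begin{thebibliography}{99}

\bibitem{Bil24}
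B.~Bilich, \emph{Ideal structure of Nica-Toeplitz algebras}, Integral Equations Operator Theory \textbf{96} (2024), no.~2, article 12; arXiv:2310.03387.

\bibitem{Bra72}
O.~Bratteli, \emph{Inductive limits of finite dimensional $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{171} (1972), 195--234.

\bibitem{CLSV11}
T.~M. Carlsen, N.~S. Larsen, A.~Sims and S.~T. Vittadello, \emph{Co-universal algebras associated to product systems, and gauge-invariant uniqueness theorems}, Proc. Lond. Math. Soc. \textbf{103} (2011), 563--600.

\bibitem{Des26}
J.~A. Dessi, \emph{Gauge-invariant ideal structure of $C^*$-algebras associated with proper product systems over $\mathbb{Z}_+^d$}, arXiv:2604.04697 (2026).

\bibitem{DeK23}
J.~A. Dessi and E.~T.~A. Kakariadis, \emph{Equivariant Nica-Pimsner quotients associated with strong compactly aligned product systems}, arXiv:2310.04175 (2023).

\bibitem{DK21}
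A.~Dor-On and E.~T.~A. Kakariadis, \emph{Operator algebras for higher rank analysis and their application to factorial languages}, J. Anal. Math. \textbf{143} (2021), 555--613.

\bibitem{Fow02}
N.~J. Fowler, \emph{Discrete product systems of Hilbert bimodules}, Pacific J. Math. \textbf{204} (2002), 335--375.

\bibitem{Fre23}
A.~Frei, \emph{Relative Cuntz--Pimsner algebras: classification of gauge-equivariant representations: a simple and complete picture}, arXiv:2301.03083 (2023).

\bibitem{KPW98}
T.~Kajiwara, C.~Pinzari and Y.~Watatani, \emph{Ideal structure and simplicity of the $C^*$-algebras generated by Hilbert bimodules}, J. Funct. Anal. \textbf{159} (1998), 295--322.

\bibitem{Kak16}
E.~T.~A. Kakariadis, \emph{A note on the gauge invariant uniqueness theorem for $C^*$-correspondences}, Israel J. Math. \textbf{215} (2016), 513--521.

\bibitem{Kat07}
T.~Katsura, \emph{Ideal structure of $C^*$-algebras associated with $C^*$-correspondences}, Pacific J. Math. \textbf{230} (2007), 107--145.

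\bibitem{KP00}
A.~Kumjian and D.~Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

\bibitem{KL13}
B.~K. Kwa\'sniewski and A.~V. Lebedev, \emph{Crossed products by endomorphisms and reduction of relations in relative Cuntz--Pimsner algebras}, J. Funct. Anal. \textbf{264} (2013), 1806--1847.

\bibitem{Lan95}
E.~C. Lance, \emph{Hilbert $C^*$-modules: a toolkit for operator algebraists}, London Math. Soc. Lecture Note Ser. 210, Cambridge University Press, 1995.

\bibitem{Pim97}
M.~V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb{Z}$}, in: Free probability theory, Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 189--212.

\bibitem{RS05}
I.~Raeburn and A.~Sims, \emph{Product systems of graphs and the Toeplitz algebras of higher-rank graphs}, J. Operator Theory \textbf{53} (2005), 399--429.

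\bibitem{Seh19}
C.~F. Sehnem, \emph{On $C^*$-algebras associated to product systems}, J. Funct. Anal. \textbf{277} (2019), 558--593.

\bibitem{SY10}
A.~Sims and T.~Yeend, \emph{$C^*$-algebras associated to product systems of Hilbert bimodules}, J. Operator Theory \textbf{64} (2010), 349--376.

\end{thebibliography}

\end{document}
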